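\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\Ok}{\mathcal O}
\newcommand{\N}{\mathfrak N}
\newcommand{\p}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\be}{\mathbf e}
\newcommand{\bu}{\mathbf u}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bth}{\boldsymbol\theta}
\newcommand{\bal}{\boldsymbol\alpha}
\newcommand{\cB}{\mathcal B}
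\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\gf}{g_{\mathrm{fin}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Vol}{Vol}

\title[The uniform error term in Schanuel's theorem]{The optimal uniform error term in Schanuel's theorem for heights defined via extension fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ be a number field of degree $d$. For a fixed nonzero algebraic number $\theta$, Frei and Widmer found the asymptotic number of $\bal\in k^n$ with Weil height $H(\theta\bal)\le X$. We show that their formula holds uniformly over all $\theta$, and that the largest error has size
\[X^{d(n+1)}\exp\bigl(-(\sqrt{2d}+o(1))\sqrt{\log X\log\log X}\bigr).\]
It follows that, for fixed $k$ and large $X$, the best constant in the uniform bounds of Evertse, Schmidt, Loher and Masser tends to Schanuel's constant.

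For $\theta$ of bounded degree we obtain a uniform power saving, which exceeds that of Frei and Widmer for every $d\ge2$. Both results allow a different multiplier in each coordinate.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a number field $k$ of degree $d$ and an integer $n\ge1$, and let $H$ be the absolute multiplicative Weil height on $\overline\Q^n$. Schanuel \cite{Sch} proved that $k^n$ has asymptotically $S_k(n)X^{d(n+1)}$ points of height at most $X$, where, in the usual notation,
\[S_k(n)=\frac{h_kR_k}{w_k\zeta_k(n+1)}\left(\frac{2^{r_1}(2\pi)^{r_2}}{\sqrt{|\Delta_k|}}\right)^{n+1}(n+1)^{r_1+r_2-1}.\]
For a vector $\bth=(\theta_1,\dots,\theta_n)$ of nonzero algebraic numbers put
\[N(\bth k^n,X)=|\{\bal\in k^n: H(\theta_1\alpha_1,\dots,\theta_n\alpha_n)\le X\}|.\]
We write $\theta$ for $\bth$ when all the coordinates equal $\theta$.

The first results on this function were upper bounds that do not depend on $\theta$. Evertse \cite{Ev} needed such a bound for his work on $S$-unit equations, Schmidt \cite{Schm} found the right power of $X$, and Loher and Masser \cite{LM} showed that
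\begin{equation}\label{LM}
N(\theta k,X)\le 68(d\log d)X^{2d}\qquad(d>1).
\end{equation}
They asked for an asymptotic formula, ``at least for fixed $\theta$''. Frei and Widmer \cite[Theorems 1 and 4]{FW} supplied one:
\begin{equation}\label{FW}
N(\theta k^n,X)=g_k(\theta,n)S_k(n)X^{d(n+1)}+O_{\theta,k,n}(X^{d(n+1)-1}),
\end{equation}
with an extra factor $\log X$ in the error if $d=n=1$. They also proved $g_k(\theta,n)\le1$, and they worked out how the error depends on $\theta$ when $n=1$ and $\theta$ is the square root of an inert prime. Peyre \cite{Pe} treats far more general heights, each one fixed, without an error term. Ange \cite{An} has an explicit error term for a Hermitian height when each $\theta_i$ has a power in $k$.

So the upper bounds are uniform in $\theta$, but the asymptotic formula is not. In this article we make the formula uniform and determine the true size of the resulting error.

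We need some notation for the leading constant. For a place $v$ of $k$ let $|\cdot|_v$ extend a standard absolute value of $\Q$, let $d_v$ be the local degree, and put $\|\cdot\|_v=|\cdot|_v^{d_v}$. Set $\theta_0=1$ and $K=k(\bth)$. Let $\bu_v$ be the random vector in $\R^{n+1}$ that takes the value $(d_v\log|\theta_i|_w)_{0\le i\le n}$ with probability $[K_w:k_v]/[K:k]$, where $w$ runs over the places of $K$ above $v$. Its law does not change if $K$ is enlarged. We write $\E$ for the mean, and $\max\by$ for the largest coordinate of $\by$. The function
\[\phi(\by)=\sum_{i=0}^n(\max\by-y_i)\]
is defined on $\R^{n+1}/\R(1,\dots,1)$. Let $\Gamma_v$ be the image of $(\log\|k_v^*\|_v)^{n+1}$ in this quotient, with a Haar measure, and put
\[g_v=\frac{\int_{\Gamma_v}\exp(-\E\phi(\by+\bu_v))\,d\by}{\int_{\Gamma_v}\exp(-\phi(\by))\,d\by},\qquad g_k(\bth,n)=\prod_vg_v.\]
Almost all factors are $1$. Finally, let
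\[E(\bth,X)=N(\bth k^n,X)-g_k(\bth,n)S_k(n)X^{d(n+1)}.\]

\begin{theorem}\label{T1}
As $X$ tends to infinity, we have
\[\sup_{\bth}|E(\bth,X)|=X^{d(n+1)}\exp\Bigl(-\sqrt{2d\log X\,\bigl(\log\log X+\log\log\log X+O(1)\bigr)}\Bigr),\]
where $\bth$ runs over all of $(\overline\Q^*)^n$ and the implied constant depends only on $k$ and $n$. The same formula holds if the supremum is taken only over the vectors $(\theta,\dots,\theta)$ for which $\theta$ has a positive power in $k^*$.
\end{theorem}

In particular, our constant agrees with the one in \eqref{FW} when all the $\theta_i$ are equal. For example, $k=\Q$, $n=1$ and $\theta=\sqrt p$ give
\[g_\Q(\sqrt p,1)=\sum_{j\in\Z}p^{-|j-1/2|}\Big/\sum_{j\in\Z}p^{-|j|}=\frac{2\sqrt p}{p+1},\]
as in \cite{FW}. We shall see in Lemma \ref{gle1} that $g_k(\bth,n)\le1$ for every $\bth$. Since $g_k(1,n)=1$, we obtain the following.

\begin{corollary}
As $X$ tends to infinity, $\sup_{\bth}N(\bth k^n,X)\sim S_k(n)X^{d(n+1)}$.
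\end{corollary}

This identifies the best constant in \eqref{LM} for fixed $k$ and large $X$. It does not replace \eqref{LM}, which is also uniform in $k$.

Theorem \ref{T1} rules out a power saving that is uniform over all $\bth$. Our second result shows that only the degree of $\bth$ is responsible for this. It also improves the exponent in \eqref{FW}.

\begin{theorem}\label{T2}
Let $m\ge1$, $\eps>0$ and $\delta=\max\{2/(d+1),\,3/(d+6)\}$. If $[k(\bth):k]\le m$ and $X\ge1$, then
\[E(\bth,X)\ll X^{d(n+1-\delta)+\eps}.\]
The implied constant depends only on $k$, $n$, $m$ and $\eps$. Under the Lindel\"of hypothesis for the Hecke $L$-functions of $k$ the bound also holds with $\delta=1/2$.
\end{theorem}

The error in \eqref{FW} corresponds to $\delta=1/d$, so the exponent is new even for fixed $\theta$ whenever $d\ge2$. The two values of $\delta$ are those of Landau \cite{La} and Lao \cite{Lao} for counting ideals. For $d=1$ we pay a factor $X^\eps$ for the uniformity. In that case the exponent $n$ cannot be lowered, because $N(\Q^n,X)$ jumps by $\gg p^n$ at each prime $p$.

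We do not determine the bounded term in Theorem \ref{T1}, and we do not claim that Theorem \ref{T2} is sharp for $d\ge2$. Nor do we treat the general adelic Lipschitz heights of \cite[Theorem 5]{FW}.

Let us explain where the error term of Theorem \ref{T1} comes from. Multiplication by $\bth$ perturbs the logarithmic height by an additive function of the ideals generated by the coordinates. At a bounded cost in the leading constant, one can move the logarithms of the norms of all primes up to $Y$ into $Y^{-1}\Z$. Many points with $Y$-smooth denominator then share one height, and the counting function jumps. To show that nothing worse can happen, we order the primes by the size of their perturbation rather than by their norm. At each step only the points in a thin shell change their status, and we sieve inside that shell.

The passage to lattice points follows \cite{Sch,MV,FW}. The comparison of an additive function with independent random variables is in the spirit of Kubilius \cite{Ku}. We also use Rankin's trick, a stopping rule like the one in \cite{Shiu}, and a construction of smooth ideals modelled on \cite{CEP}. Expansions of toric height counts in Hecke characters go back to Batyrev and Tschinkel \cite{BT}. Errors of the shape $\exp(-c\sqrt{\log x\log\log x})$ occur in Bateman's work on Euler's function \cite{Ba} and, with a sharp constant, for Beurling integers \cite{BDV}.

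The paper is organized as follows. Section \ref{S2} studies the local factors. Section \ref{S3} reduces the upper bounds to two propositions on lattice points, and Section \ref{S4} provides the counting tools. Theorem \ref{T1} is proved in Sections \ref{S5} and \ref{S6}, and Theorem \ref{T2} in Section \ref{S7}.

Throughout, $\Ok$ is the ring of integers of $k$, $\N$ is the norm of ideals, $\p$ is a nonzero prime ideal and $q=\N\p$. Implied constants depend only on $k$ and $n$ unless stated otherwise. We put $B=X^d$ and, for large $B$,
\[\ell=\log B,\qquad M=\log(\ell\log\ell),\qquad \cL=\sqrt{2\ell M},\qquad U=\sqrt{\ell/\log\ell}.\]
In this notation Theorem \ref{T1} says that the supremum is $B^{n+1}e^{-\cL+O(U)}$. Note that any fixed power of $\ell$ is $e^{O(U)}$.

\section{Local factors and properties of the constant}\label{S2}

We begin with the extension of \cite[Theorem 2]{FW} that was used in the Corollary.

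\begin{lemma}\label{gle1}
We have $g_v\le1$ for every place $v$.
\end{lemma}

\begin{proof}
By Jensen's inequality it suffices to show that $I(\bu)=\int_{\Gamma_v}e^{-\phi(\by+\bu)}d\by$ is at most $I(\mathbf 0)$ for every $\bu\in\R^{n+1}$. The function $I$ is $\Gamma_v$-periodic, which settles the Archimedean case. If $v=\p$, we may assume by periodicity and symmetry that $0\le u_0\le\dots\le u_n\le\log q$. On this simplex $\phi(\by+\bu)$ is affine in $\bu$ for each $\by\in\Gamma_v$, so $I$ is convex. The vertices lie in $(\log q)\Z^{n+1}$, where $I=I(\mathbf 0)$.
\end{proof}

For each $\p$ choose $\bc_\p\in\Z^{n+1}$ to minimize $\E\phi(\bu_\p-\bc_\p\log q)$, with $\bc_\p=\mathbf0$ for almost all $\p$. Put $\bu'_\p=\bu_\p-\bc_\p\log q$ and
\[\lambda_{\p,i}=\E(\max\bu'_\p-u'_{\p,i}),\quad \lambda_\p=\sum_i\lambda_{\p,i},\quad A_i=\sum_\p\lambda_{\p,i},\quad \lambda=\sum_\p\lambda_\p=\sum_iA_i.\]
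All these numbers are nonnegative. For $\be\in\Z_{\ge0}^{n+1}$ write $|\be|=\sum e_i$ and define
\begin{align*}
\xi_\p(\be)&=\E\max\bu'_\p-\E\max(\bu'_\p-\be\log q)-(\min\be)\log q,\\
\Psi_\p(\be)&=\lambda_\p+|\be|\log q-(n+1)\xi_\p(\be).
\end{align*}
Clearly $\xi_\p(\mathbf0)=0$. Bounding the second maximum below by its $i$-th entry gives
\begin{equation}\label{xi}
0\le\xi_\p(\be)\le\lambda_{\p,i}+(e_i-\min\be)\log q\quad(0\le i\le n),\qquad\text{so}\quad\xi_\p(\be)\le\lambda_\p.
\end{equation}
The definitions also give
\begin{equation}\label{Psiid}
\Psi_\p(\be)=\E\phi(\bu'_\p-\be\log q)+(n+1)(\min\be)\log q.
\end{equation}
Hence $\Psi_\p(\be)\ge\lambda_\p$ by the choice of $\bc_\p$, while $\Psi_\p(\be)\ge|\be|\log q-n\lambda_\p$ by \eqref{xi}. Combining the two with weights $n+1$ and $1$, we get
\begin{equation}\label{Psi}
\Psi_\p(\be)\ge\frac{\lambda_\p+|\be|\log q}{n+2}.
\end{equation}
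Let $\langle\cdot\rangle$ be the mean when $\be$ has probability $(1-1/q)^{n+1}q^{-|\be|}$. Apply \eqref{Psiid} to $\bu'_\p$, and also with $\mathbf 0$ in its place. This shows that
\begin{equation}\label{gp}
g_\p=(1-1/q)^{n+1}\sum_\be e^{-\Psi_\p(\be)}=e^{-\lambda_\p}\langle e^{(n+1)\xi_\p}\rangle.
\end{equation}
Since $\be\ne\mathbf0$ has probability $O(1/q)$, we have
\begin{equation}\label{mean}
1\le\langle e^{(n+1)\xi_\p}\rangle\le1+O(\lambda_\p e^{(n+1)\lambda_\p}/q).
\end{equation}
We write $\gf=\prod_\p g_\p$.

\begin{lemma}\label{local}\
\begin{enumerate}[(i)]
\item We have $\gf\ll e^{-\lambda/(n+3)}$.
\item If $0\le\beta\le1/(2n+4)$, then $\sum_\be e^{-\Psi_\p(\be)}q^{\beta|\be|}\le1+O(q^{\beta-1})$.
\item If $[K:k]\le m$ and $\sigma>0$, then
\[\prod_{\lambda_\p>0}(1+q^{-\sigma})^{n+1}\sum_\be e^{-\sigma\Psi_\p(\be)}\ll_{m,\sigma}1.\]
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{Psi} the sum in (ii) is at most $e^{-\lambda_\p/(n+2)}(1-q^{-1/(2n+4)})^{-n-1}$. This handles the primes of bounded norm in both (i) and (ii). If $q$ is large and $\lambda_\p>1$, the same bound is at most $e^{-\lambda_\p/(n+3)}$, which is again enough. If $q$ is large and $\lambda_\p\le1$, then $g_\p\le e^{-\lambda_\p/2}$ by \eqref{gp} and \eqref{mean}, and (ii) follows from $\Psi_\p(\mathbf0)\ge0$ and $\Psi_\p(\be)\ge|\be|\log q-n$.

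For (iii), let $w\mid\p$ have ramification index $e_w$ and residue degree $f_w$ over $k$. The corresponding value of $\bu'_\p$ lies in $e_w^{-1}(\log q)\Z^{n+1}$ and has probability $e_wf_w/[K:k]$. So $\lambda_\p>0$ implies $\lambda_\p\ge(\log q)/m$. By \eqref{Psi} the factor at $\p$ is then at most $q^{-\sigma/(m(n+2))}(1-q^{-\sigma/(n+2)})^{-2n-2}$, and this is less than $1$ for large $q$.
\end{proof}

\section{Reduction to a lattice point problem}\label{S3}

Give $k_\infty=\prod_{v\mid\infty}k_v$ the Haar measure for which $\Ok$ has covolume $1$, and put $\Nm z=\prod_{v\mid\infty}\|z\|_v$. A \emph{tuple} is an $(n+1)$-tuple $\ba=(\fa_0,\dots,\fa_n)$ of nonzero ideals of $\Ok$. Tuples are multiplied componentwise, so each is uniquely a product of prime tuples, those with one prime entry and all other entries trivial. We set $\N\ba=\prod\N\fa_i$ and $\mu(\ba)=\prod\mu(\fa_i)$, and
\[\xi(\ba)=\sum_\p\xi_\p(v_\p(\ba)),\qquad W(\ba)=\frac{e^{(n+1)\xi(\ba)-\lambda}}{\N\ba}=\prod_\p e^{-\Psi_\p(v_\p(\ba))},\]
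where $v_\p(\ba)$ is the vector of valuations. A \emph{$\cP$-tuple} is one that involves only primes from the set $\cP$.

Let $\fc_i=\prod_\p\p^{c_{\p,i}}$ and $\kappa=\sum_\p\E\max\bu'_\p$. Define $\rho_i\in k_\infty$, with positive real components, by $\log\|\rho_i\|_v=\E u_{v,i}+\kappa d_v/d$. The product formula for $\theta_i$ says that $\sum_v\E u_{v,i}=0$, and hence
\begin{equation}\label{covol}
\Nm\rho_i\cdot\N\fc_i=e^{A_i}.
\end{equation}
For $\bz\in k_\infty^{n+1}$ put
\[\cH(\bz)=\exp\sum_{v\mid\infty}\E\max_i\bigl(\log\|z_i\|_v+u_{v,i}-\E u_{v,i}\bigr).\]
Jensen's inequality gives
\begin{equation}\label{Jensen}
\cH(\bz)\ge\prod_{v\mid\infty}\max_i\|z_i\|_v.
\end{equation}

From now on $\bx$ denotes a vector with $x_i\in\fc_i\setminus\{0\}$ for $0\le i\le n$. We write $\rho\bx=(\rho_ix_i)_i$ and $\ba(\bx)=(x_i\fc_i^{-1})_i$. The point $\bal=(x_1/x_0,\dots,x_n/x_0)$ satisfies
\[d\log H(\theta_1\alpha_1,\dots,\theta_n\alpha_n)=\sum_v\E\max_i(\log\|x_i\|_v+u_{v,i}).\]
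The term at $\p$ is $\E\max(\bu'_\p-\be\log q)$ with $\be=v_\p(\ba(\bx))$. Therefore
\begin{equation}\label{height}
H(\theta_1\alpha_1,\dots,\theta_n\alpha_n)^d=\frac{\cH(\rho\bx)\,e^{-\xi(\ba(\bx))}}{\N\gcd\ba(\bx)}.
\end{equation}

Fix a fundamental parallelepiped $F$ for the logarithmic unit lattice. Let $\mathcal F$ be the set of $\bz$ with $(\log\max_i\|z_i\|_v)_{v\mid\infty}\in F+\R(d_v)_{v\mid\infty}$. Each orbit $\Ok^*\rho\bx$ meets $\mathcal F$ in $w_k$ points. Put
\[S(t)=\{\bz\in\mathcal F:\cH(\bz)\le t\}=t^{1/d}S(1),\qquad V=\Vol S(1),\]
so that $\Vol S(t)=Vt^{n+1}$.

\begin{lemma}\label{volume}
We have $V=c\prod_{v\mid\infty}g_v$, where $c>0$ depends only on $k$ and $n$. In particular $V\ll1$.
\end{lemma}

\begin{proof}
In the coordinates $y_{v,i}=\log\|z_i\|_v$ the measure is a constant times $\exp(\sum y_{v,i})\,d\by$. Write $\by_v=\by'_v+s_v(1,\dots,1)$ with $\max\by'_v=0$. Integrate first over $(s_v)_v\in F+\R(d_v)_v$, subject to $\cH\le1$. What remains is a constant times
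\[\prod_{v\mid\infty}\int_{\Gamma_v}\exp\bigl(-\E\phi(\by'_v+\bu_v-\E\bu_v)\bigr)\,d\by'_v.\]
A translation removes $\E\bu_v$.
\end{proof}

Let $G(B)$ be the number of $\bx$ with $\rho\bx\in S(Be^{\xi(\ba(\bx))})$. By \eqref{height} we have $G(B)=0$ for $B<1$. The next two propositions are proved in Sections \ref{S5} and \ref{S7}.

\begin{proposition}\label{PA}
For $B$ large in terms of $k$ and $n$ we have
\[|G(B)-V\gf B^{n+1}|\le B^{n+1}e^{-\cL+O(U)}.\]
\end{proposition}

\begin{proposition}\label{PB}
With the notation and hypotheses of Theorem \ref{T2}, for $B\ge2$ we have
\[G(B)-V\gf B^{n+1}\ll_{m,\eps}B^{n+1-\delta+\eps}.\]
\end{proposition}

Let us deduce Theorem \ref{T2} and the upper bound in Theorem \ref{T1}. Let $C$ run over representatives of the ideal classes. Adding $v_\p(C)(1,\dots,1)$ to each $\bc_\p$ gives another valid choice of these vectors. It replaces $\fc_i$ by $C\fc_i$ and leaves $A_i$, $\xi$ and $\cH$ unchanged. Call the resulting counting function $G_C$.

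Let $N^*(B)$ count the $\bal\in(k^*)^n$ for which \eqref{height} is at most $B$. Given $\bal$ and a nonzero ideal $\fd$ of $\Ok$, there is exactly one $C$, and one vector $\bx$ up to units, that represents $\bal$ and has $\gcd\ba(\bx)=\fd$. So $\sum_CG_C(B)=w_k\sum_\fd N^*(B/\N\fd)$, and M\"obius inversion gives
\begin{equation}\label{Moebius}
N^*(B)=\frac1{w_k}\sum_C\sum_\fd\mu(\fd)\,G_C(B/\N\fd).
\end{equation}
Proposition \ref{PA} and monotonicity show that $G_C(t)\ll t^{n+1}$ for all $t>0$. Hence the terms with $\N\fd>e^{\cL}$ contribute $O(B^{n+1}e^{-\cL})$, and so do their main terms. For the other $\fd$, replacing $B$ by $B/\N\fd$ changes $\cL$ by $O(M)$. With Lemma \ref{volume} we find
\[N^*(B)=c'g_k(\bth,n)B^{n+1}+O(B^{n+1}e^{-\cL+O(U)}),\]
where $c'$ depends only on $k$ and $n$. The points with a zero coordinate are counted by functions $N^*$ of lower dimension, so there are $O(B^n)$ of them. Taking $\bth=(1,\dots,1)$ and using Schanuel's theorem, we see that $c'=S_k(n)$. This is the upper bound in Theorem \ref{T1}.

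The estimate of Proposition \ref{PB} is also true for $0<B<2$, where both terms are $O(B^{n+1})$. Inserting it in \eqref{Moebius} gives Theorem \ref{T2}, because $n+1-\delta+\eps>1$.

\section{Preliminaries on lattices}\label{S4}

An \emph{ideal lattice} is a lattice $\Lambda=\varrho\fa$ in $k_\infty$, with $\varrho\in k_\infty^*$ and $\fa$ a nonzero fractional ideal. Its nonzero points satisfy $\Nm z\ge\det\Lambda$, so its first minimum is $\gg(\det\Lambda)^{1/d}$. By Minkowski's second theorem it has a fundamental cell of diameter $\ll(\det\Lambda)^{1/d}$.

For a tuple $\ba$ and $t>0$, let $R(\ba,t)$ be the number of $\bx$ with $\ba\mid\ba(\bx)$ and $\rho\bx\in S(t)$. Put
\begin{equation}\label{ti}
t_i=\frac{te^{-A_i}}{\N\fa_i},\qquad t_*=\min_it_i,\qquad\Lambda_i=t^{-1/d}\rho_i\fc_i\fa_i.
\end{equation}
Then $\det\Lambda_i=1/t_i$ by \eqref{covol}, and $R(\ba,t)$ counts the points of $\prod_i(\Lambda_i\setminus\{0\})$ in $S(1)$.

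\begin{lemma}\label{Lip}
We have $R(\ba,t)=t_0\cdots t_n(V+O(t_*^{-1/d}))$, and $R(\ba,t)=0$ if $t_*<1$. In particular $R(\ba,t)\ll t_0\cdots t_n$.
\end{lemma}

\begin{proof}
By \eqref{Jensen} the points of $S(1)$ have $\Nm z_i\le1$. This settles the case $t_*<1$, so assume $t_*\ge1$.

Again by \eqref{Jensen}, $S(1)$ is the intersection of $\{\cH\le1\}$ with the fixed set $\{\bz\in\mathcal F:\prod_v\max_i\|z_i\|_v\le1\}$. The latter is bounded and has Lipschitz parametrizable boundary (see \cite{Sch} or \cite[Lemma 7.1]{FW}). The function $\cH$ is nondecreasing in the absolute value of each real coordinate. So, within an open orthant, no boundary point of $\{\cH\le1\}$ exceeds another in the absolute value of every coordinate. This part of the boundary is therefore a graph over the hyperplane orthogonal to the diagonal of the orthant, with Lipschitz constant depending only on the dimension.

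It follows that, for $\eta\ll1$, the $\eta$-neighbourhood of $\partial S(1)$ has volume $O(\eta)$, uniformly in $\bth$. The lattice $\prod\Lambda_i$ has a fundamental cell of diameter $\ll t_*^{-1/d}$, and counting cells gives the formula. The lattice points with a zero coordinate number $O(t_0\cdots t_n/t_*)$.
\end{proof}

The rest of this section is needed only for Theorem \ref{T2}. Let $\mathcal X$ be the group of characters of the idele class group of $k$ that are trivial on $\prod_v\{x:\|x\|_v=1\}$ and on the diagonal $\R_{>0}\subset k_\infty^*$. For $\chi\in\mathcal X$ and $v\mid\infty$ we have $\chi_v=\|\cdot\|_v^{i\tau_v(\chi)}$. The vectors $(\tau_v(\chi))_v$ form a lattice in the hyperplane $\sum d_v\tau_v=0$, and each occurs $h_k$ times. For $0\le\sigma<1$ and $\gamma\ge0$ we call $(\sigma,\gamma)$ \emph{admissible} if, for every $\eps>0$,
\[L(\sigma+i\tau,\chi)\ll_\eps\bigl(1+\max_{v\mid\infty}|\tau+\tau_v(\chi)|\bigr)^{\gamma+\eps}\qquad(\tau\in\R,\ \chi\in\mathcal X).\]
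The pair $(0,d/2)$ is admissible by the convexity bound \cite{Ra}, and $(1/2,d/6)$ by the theorem of S\"ohne \cite{So}. The Lindel\"of hypothesis makes $(1/2,0)$ admissible.

\begin{lemma}\label{Hecke}
Let $(\sigma,\gamma)$ be admissible and fix $\psi\in C_c^\infty(\R)$. For real vectors $(b_v)_{v\mid\infty}$ and $\boldsymbol\tau=(\tau_v)_{v\mid\infty}$ put $h(z)=\prod_{v\mid\infty}\psi(\log\|z\|_v-b_v)\|z\|_v^{i\tau_v}$. Then every ideal lattice $\Lambda$ satisfies
\[\det\Lambda\sum_{z\in\Lambda\setminus\{0\}}h(z)-\int_{k_\infty}h\ll_{\psi,\eps}(\det\Lambda)^{1-\sigma}e^{\sigma\sum b_v}(1+|\boldsymbol\tau|)^{\gamma+\eps}.\]
\end{lemma}

\begin{proof}
By rescaling we may assume that all $b_v$ are $0$. The sum equals $\sum_{x\in k^*}(h\otimes1_{\widehat\Ok})(ax)$ for an idele $a$ of module $\det\Lambda$. By Fourier inversion on the idele class group it is a constant times
\[\sum_{\chi\in\mathcal X}\chi(a)^{-1}\int_{\Re s=2}(\det\Lambda)^{-s}L(s,\chi)\prod_{v\mid\infty}\widetilde\psi\bigl(s+i\tau_v(\chi)+i\tau_v\bigr)\,ds,\]
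where $\widetilde\psi(s)=\int\psi(y)e^{sy}dy$ decays rapidly in vertical strips. Move the line to $\Re s=\sigma$. The rapid decay and admissibility bound the new sum of integrals by $O((\det\Lambda)^{-\sigma}(1+|\boldsymbol\tau|)^{\gamma+\eps})$. The only pole is at $s=1$ for $\chi=1$. It contributes a constant multiple of $(\det\Lambda)^{-1}\int h$, and letting $\det\Lambda\to0$ shows that the constant is $1$.
\end{proof}

\section{Proof of Theorem \ref{T1}: the upper bound}\label{S5}

We prove Proposition \ref{PA}. Call a quantity \emph{negligible} if its absolute value is at most $B^{n+1}e^{-\cL+O(U)}$.

First we dispose of large $\lambda$. Every $\bx$ counted by $G(B)$ has $\rho\bx\in S(Be^\lambda)$, so the entries of $\ba(\bx)$ have norm at most $Be^\lambda$. Sort the $\bx$ by $\ba=\ba(\bx)$ and use $R(\ba,Be^{\xi(\ba)})\ll B^{n+1}W(\ba)$. Since $e^{-\lambda_\p}\le g_\p$, formula \eqref{gp}, Mertens' theorem and Lemma \ref{local}(i) give
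\[G(B)\ll B^{n+1}\gf\prod_{q\le Be^\lambda}(1-1/q)^{-n-1}\ll B^{n+1}(\ell+\lambda)^{n+1}e^{-\lambda/(n+3)}.\]
If $\lambda>(n+4)\cL$, then both $G(B)$ and $V\gf B^{n+1}$ are negligible. So we assume $\lambda\le(n+4)\cL$, and we set
\[Z=e^{((n+1)(n+4)+2)\cL},\qquad D=B/Z^{d+2},\qquad J=\lceil\cL/\log2\rceil.\]
Thus $e^{(n+1)\lambda}\le Ze^{-2\cL}$. If $B\le t\ll Be^\lambda$ and $\N\ba\le DZ$, then $t_*\ge Z^d$ in \eqref{ti}, and Lemma \ref{Lip} gives
\begin{equation}\label{level}
R(\ba,t)=\frac{e^{-\lambda}\Vol S(t)}{\N\ba}+O\left(\frac{B^{n+1}e^{-\cL}}{\N\ba}\right).
\end{equation}
We shall apply this to products $\ba\bb$ with $\N(\ba\bb)\le DZ$, a bounded number of times for each pair and each $j\le J$. The sum of $1/\N(\ba\bb)$ over these pairs is $O(\ell^{2n+2})$. So the errors from \eqref{level} are negligible in total, and we omit them.

For $0\le j\le J$ put
\[\cP_j=\{\p: q\le Z,\ \lambda_\p>2^{-j}/\ell\},\qquad y_j=\log(2^j\ell^{2n+4}),\qquad\beta_j=\frac M{2y_j},\]
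and
\[\Sigma_j=\sum_{\ba,\bb}\frac{W(\ba)}{\N\bb}\left(\frac{\N(\ba\bb)}D\right)^{\beta_j},\]
where $\ba$ and $\bb$ run over all $\cP_j$-tuples. Note that $1/\ell\ll\beta_j\le1/(2n+4)$ and $\beta_0\gg1$.

\begin{lemma}\label{Rankin}
We have $\Sigma_j\le D^{-\beta_j}e^{O(U)}$ and $2^{-j}\Sigma_j\le e^{-\cL+O(U)}$.
\end{lemma}

\begin{proof}
Write $\beta=\beta_j$ and $Y=e^{y_j}$, so that $Y^\beta=\sqrt{\ell\log\ell}$. By Lemma \ref{local}(ii),
\[\Sigma_j\le D^{-\beta}\exp\Bigl(O\Bigl(\sum_{\p\in\cP_j}q^{\beta-1}\Bigr)\Bigr).\]
The primes with $q\le\sqrt Y$ contribute $\ll Y^{\beta/2}\log\log Y\ll U$ to the sum. By Chebyshev's bound, those with $\sqrt Y<q\le Y$ contribute $\ll Y^\beta/(\beta\log Y)\ll U$. Since $|\cP_j|\le2^j\ell\lambda\le Y/\ell$, the others contribute at most $Y^\beta/\ell\le1$. This proves the first bound. The second follows from $2^{-j}=\ell^{2n+4}e^{-y_j}$ and
\[y_j+\frac{M\log D}{2y_j}\ge\sqrt{2M\log D}=\cL-O(M).\qedhere\]
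\end{proof}

Let $\ba_j(\bx)$ be the largest $\cP_j$-tuple dividing $\ba(\bx)$. Let $\cB_j$ be the set of $\bx$ with $\rho\bx\in S(Be^{\xi(\ba_j(\bx))})$, and let $\cB$ be the set counted by $G(B)$. We take $\ba_{-1}(\bx)$ to be trivial and $\cB_{-1}$ to be empty. Then $\cB_{-1}\subseteq\cB_0\subseteq\dots\subseteq\cB_J\subseteq\cB$. Let $j(\bx)$ be the largest $j\in\{-1,\dots,J\}$ with $\N\ba_j(\bx)\le D$. The set $\cB$ is the disjoint union of
\[\cB'=\{\bx\in\cB:\bx\notin\cB_{j(\bx)}\}\]
and the sets
\[\mathcal C_j=\{\bx\in\cB_j\setminus\cB_{j-1}:\N\ba_j(\bx)\le D\}\qquad(0\le j\le J).\]

\begin{lemma}\label{stopped}
The cardinality of $\cB'$ is negligible.
\end{lemma}

\begin{proof}
By Lemma \ref{Lip}, a prime $\p$ occurs in $\ba(\bx)$ for $\ll(Be^\lambda)^{n+1}/q$ vectors $\bx\in\cB$. Hence the number of $\bx\in\cB$ for which the primes with $q>Z$ contribute more than $2^{-J}$ to $\xi(\ba(\bx))$ is $\ll2^J\lambda(Be^\lambda)^{n+1}/Z$. This is negligible, and we discard these $\bx$. Only $O(\ell)$ primes occur in any $\ba(\bx)$, so the remaining $\bx$ satisfy
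\[\xi(\ba(\bx))-\xi(\ba_j(\bx))\le c_02^{-j}\qquad(0\le j\le J),\]
with $c_0\ll1$.

Take such an $\bx\in\cB'$, and put $j=j(\bx)$ and $\ba=\ba_j(\bx)$. If $j\ge0$, then
\begin{equation}\label{shell}
\rho\bx\in S(Be^{\xi(\ba)+c_02^{-j}})\setminus S(Be^{\xi(\ba)}).
\end{equation}
If $j<J$, multiply $\ba$ by the prime factors of $\ba_{j+1}(\bx)/\ba$, one at a time, until the norm exceeds $D$. This produces a $\cP_{j+1}$-tuple $\bb$ with $\ba\bb\mid\ba(\bx)$ and $D<\N(\ba\bb)\le DZ$.

Suppose $0\le j<J$. By \eqref{level} and \eqref{shell}, each pair $(\ba,\bb)$ accounts for $\ll2^{-j}B^{n+1}W(\ba)/\N\bb$ vectors. The total is $\ll2^{-j}B^{n+1}\Sigma_{j+1}$, which is negligible by Lemma \ref{Rankin}.

For $j=-1$ the number of vectors is $\ll(Be^\lambda)^{n+1}\sum_\bb1/\N\bb\le(Be^\lambda)^{n+1}e^\lambda\Sigma_0$. This is negligible because $\Sigma_0$ is at most a fixed negative power of $B$.

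For $j=J$ we use \eqref{shell} without $\bb$. By Lemma \ref{local}(ii) the number of vectors is
\[\ll2^{-J}B^{n+1}\sum_\ba W(\ba)\le2^{-J}B^{n+1}\prod_{q\le Z}(1+O(1/q)),\]
and this is negligible too.
\end{proof}

Put $\Pi_j=\prod_{\p\in\cP_j}\langle e^{(n+1)\xi_\p}\rangle$ for $j\ge0$, and $\Pi_{-1}=0$.

\begin{lemma}\label{sieve}
Up to a negligible error, $|\mathcal C_j|=Ve^{-\lambda}B^{n+1}(\Pi_j-\Pi_{j-1})$.
\end{lemma}

\begin{proof}
In this proof $\ba$ and $\bb$ are $\cP_j$-tuples. For $j\ge1$ let $\ba'$ be the $\cP_{j-1}$-part of $\ba$, and put $\Theta(\ba)=S(Be^{\xi(\ba)})\setminus S(Be^{\xi(\ba')})$. For $j=0$ put $\Theta(\ba)=S(Be^{\xi(\ba)})$. Let
\[T(\ba)=e^{-\lambda}\Vol\Theta(\ba)/\N\ba.\]
The primes of $\cP_j\setminus\cP_{j-1}$ have $\lambda_\p\le2^{1-j}/\ell$, so $\xi(\ba)-\xi(\ba')\ll2^{-j}\ell^{-1}\log\N\ba$. If $\N(\ba\bb)>D$, then $\log\N\ba\ll\ell(\N(\ba\bb)/D)^{\beta_j}$. Therefore, also for $j=0$,
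\begin{equation}\label{tail}
\sum_{\N(\ba\bb)>D}\frac{T(\ba)}{\N\bb}\ll2^{-j}B^{n+1}\Sigma_j,
\end{equation}
and this is negligible by Lemma \ref{Rankin}.

For $\N\ba\le D$ we must count the $\bx$ with $\rho\bx\in\Theta(\ba)$ and $\ba\mid\ba(\bx)$ for which $\mathbf r=\ba_j(\bx)/\ba$ is trivial. The indicator function of the last condition is
\[\sum_{\substack{\bb\mid\mathbf r\\ \N(\ba\bb)\le D}}\mu(\bb)+O\Biggl(\sum_{\substack{\bb\mid\mathbf r\\ D<\N(\ba\bb)\le DZ}}1\Biggr).\]
Indeed, this is clear for trivial $\mathbf r$. Otherwise fix a prime tuple $\boldsymbol\pi\mid\mathbf r$, and pair each squarefree $\bb$ prime to $\boldsymbol\pi$ with $\boldsymbol\pi\bb$. The two terms cancel unless $\N(\ba\bb)\le D<\N(\ba\boldsymbol\pi\bb)$, and then $\boldsymbol\pi\bb$ is counted in the error.

Now sum over $\bx$ and $\ba$ by means of \eqref{level}. Use \eqref{tail} once to bound the error, and once more to complete the main sum. Up to a negligible error we obtain
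\[|\mathcal C_j|=\sum_{\ba,\bb}\frac{\mu(\bb)T(\ba)}{\N\bb}=\prod_{\p\in\cP_j}(1-1/q)^{n+1}\sum_\ba T(\ba)=Ve^{-\lambda}B^{n+1}(\Pi_j-\Pi_{j-1}).\qedhere\]
\end{proof}

Summing over $j$, we see from Lemmas \ref{stopped} and \ref{sieve} that $G(B)-Ve^{-\lambda}\Pi_JB^{n+1}$ is negligible. Finally, \eqref{gp} and \eqref{mean} give
\[0\le\log\frac{\gf}{e^{-\lambda}\Pi_J}\ll\frac{2^{-J}}\ell\sum_{q\le Z}\frac1q+\frac{\lambda e^{(n+1)\lambda}}Z\ll e^{-\cL}.\]
As $V\gf\ll1$, Proposition \ref{PA} follows.

\section{Proof of Theorem \ref{T1}: the lower bound}\label{S6}

Call $\theta$ a \emph{radical} if it has a positive power in $k^*$. Let $\mathcal E(X)$ be the supremum of $|E(\theta,X)|$ over all radicals. The first lemma lets us move a large error to any greater height.

\begin{lemma}\label{move}
Let $\theta$ be a radical and $1\le X'\le X$. If no point of $\theta k^n$ has height $X'$, then $|E(\theta,X')|\le\mathcal E(X)$.
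\end{lemma}

\begin{proof}
Put $c=X/X'$. Let $p<p'$ be consecutive rational primes tending to infinity, choose rationals $r\ge0$ with $p^r\to c$, and put $\theta'=\theta(p/p')^r$. Then $(p/p')^r\to1$ and $H((p/p')^r)=p'^r\to c$. So all $\bal$ with $H(\theta'\bal)\le X$ lie in one finite set. For fixed $\bal\ne\mathbf0$ and large $p$, the nonzero coordinates of $\theta\bal$ are units at the places above $pp'$, whence $H(\theta'\bal)\to cH(\theta\bal)$. Thus $N(\theta'k^n,X)=N(\theta k^n,X')$ for large $p$.

At an Archimedean place the passage to $\theta'$ only translates $\bu_v$, so $g_v$ does not change. Nor does it change at a finite place prime to $pp'$. For $\p\mid pp'$ the new vector $\bu_\p$ is constant and bounded, so the new factor is $e^{-\phi(\bu_\p)}+o(1)$. Here $\phi(\bu_\p)$ equals $d_\p r\log p'$ if $\p\mid p'$, and $nd_\p r\log p$ if $\p\mid p$. Hence $g_k(\theta',n)\to c^{-d(n+1)}g_k(\theta,n)$, and so $E(\theta',X)\to E(\theta,X')$.
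\end{proof}

From now on $B$ is large, $y=\cL/2$ and $Y=e^y$.

\begin{lemma}\label{smooth}
There is a set $\mathcal A$ of at least $Be^{-\cL/2-O(U)}$ squarefree ideals $\fa$ with $Be^{-O(U)}\le\N\fa\le B$, all of whose prime factors satisfy $Y^{1/4}<q\le Y$.
\end{lemma}

\begin{proof}
Put $a=\lfloor\ell/y\rfloor-1$, so that $a\asymp U$ and $aM\le\cL$. Let $\fa'$ run over the products of $a$ distinct primes with $Y^{1-1/\log\ell}<q\le Y$. By Mertens' theorem the sum of $1/q$ over this range is asymptotic to $1/\log\ell$. Omitting $a$ of the primes changes it by at most $aY^{-1/2}$. Hence
\[\sum_{\fa'}\frac1{\N\fa'}\ge\frac{(2\log\ell)^{-a}}{a!}\ge(2a\log\ell)^{-a}=e^{-aM/2-O(U)}\ge e^{-\cL/2-O(U)}.\]
For each $\fa'$ the number $Q=B/\N\fa'$ lies between $Y$ and $Y^{2+a/\log\ell}$. Put $b=\lceil2(\log Q)/y\rceil$. Then $b\ll U/\log\ell$ and $Y^{1/3}\le Q^{1/b}\le Y^{1/2}$. By the prime ideal theorem there are $\gg Q^{1/b}/y$ primes with $Q^{1/b}/2<q\le Q^{1/b}$. They give at least $Q\,\ell^{-O(b)}=Qe^{-O(U)}$ products $\fa''$ of $b$ distinct primes. The ideals $\fa=\fa'\fa''$ are pairwise distinct and have $2^{-b}B\le\N\fa\le B$. Summing over $\fa'$ proves the lemma.
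\end{proof}

By the unit theorem there is a constant $c_1\ge1$, depending only on $k$, such that every nonzero principal ideal $\mathfrak b$ has a generator $x$ with $|x|_v\le c_1\N\mathfrak b^{1/d}$ for all $v\mid\infty$. For $\fa\in\mathcal A$ consider the points $\bal\in(\fa^{-1})^n$ with
\[|\alpha_i|_v\le\frac1{3c_1}\quad(1\le i\le n,\ v\mid\infty),\qquad\alpha_1\notin\p\fa^{-1}\quad(\p\mid\fa).\]
The box contains $\asymp\N\fa$ points of $\fa^{-1}$ and $\ll\N\fa/q$ points of $\p\fa^{-1}$. Since $\sum_{\p\mid\fa}1/q=o(1)$, there are $\gg\N\fa^n$ such $\bal$. The ideal $\fa$ is the denominator of $\alpha_1$, so different $\fa$ give different points. In all we have at least $B^{n+1}e^{-\cL/2-O(U)}$ points.

For $q\le Y$ define $r_\p\in[0,1)$ by
\[(1-r_\p)\log q=\lfloor Y\log q\rfloor/Y.\]
There are fewer than $Y$ such primes, so $\sum r_\p\log q<1$. For $\fa\in\mathcal A$ the sum $\sum_{\p\mid\fa}(1-r_\p)\log q$ lies in $Y^{-1}\Z\cap(0,\ell]$, a set of at most $Y\ell$ elements. It therefore takes a common value $d\log X_0$, with $1<X_0\le X$, at $N_0$ of our points, where
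\[N_0\ge B^{n+1}e^{-\cL-O(U)}.\]
Choose $1<X_1<X_0<X_2<2X$ with $X_2^{d(n+1)}-X_1^{d(n+1)}<1$.

Take rationals $r'_\p\in[0,1]$ close to the $r_\p$, with $\sum r'_\p\log q<1$. For some positive integer $h$ the product $\prod\p^{hr'_\p}$ is a principal ideal. Choose a generator $x$ as above and put $\theta=x^{1/h}$. All conjugates of $\theta$ have absolute value at most $3c_1$. So the Archimedean places contribute nothing to $H(\theta\bal)$ for our points, and
\[d\log H(\theta\bal)=\sum_{\p\mid\fa}(1-r'_\p)\log q.\]
If the $r'_\p$ are close enough to the $r_\p$, then $N_0$ points of $\theta k^n$ have height strictly between $X_1$ and $X_2$. Move $X_1$ and $X_2$ slightly, so that neither is the height of a point of $\theta k^n$. By Lemmas \ref{move} and \ref{gle1},
\[2\mathcal E(2X)\ge E(\theta,X_2)-E(\theta,X_1)\ge N_0-S_k(n).\]
Replacing $X$ by $X/2$ changes $\cL$ by $o(1)$. Hence $\mathcal E(X)\ge B^{n+1}e^{-\cL-O(U)}$, and the proof of Theorem \ref{T1} is complete.

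\section{Proof of Theorem \ref{T2}}\label{S7}

It remains to prove Proposition \ref{PB}. In this section implied constants may also depend on $m$ and $\eps$, and $\eps$ may change from line to line. We treat two cases at once:
\begin{enumerate}[(a)]
\item $(\sigma,\gamma)=(0,d/2)$ and $\delta=2/(d+1)$;
\item $(\sigma,\gamma)$ is admissible with $\sigma=1/2$, and $\delta=1/(2+2\gamma)$.
\end{enumerate}
In (b), the values $\gamma=d/6$ and $\gamma=0$ give $\delta=3/(d+6)$ and $\delta=1/2$. In (a) we use Landau's theorem \cite[Satz 210]{La}: the number of ideals of norm at most $x$ in a given class is a constant times $x$, up to an error $O(x^{1-2/(d+1)})$.

\begin{lemma}\label{better}
Suppose $B\ge2$ and $t_i\le B$ for all $i$ in \eqref{ti}. Then
\[R(\ba,t)=t_0\cdots t_n\bigl(V+O(B^\eps t_*^{-\delta})\bigr).\]
\end{lemma}

\begin{proof}
By Lemma \ref{Lip} we may assume $t_*\ge1$. Put $T=t_*^\delta$ and $y_{v,i}=\log\|z_i\|_v$. Choosing one index $i$ for each Archimedean place of $K$, we see that $\log\cH$ is the maximum of at most $(n+1)^{dm}$ affine functions $l(\by)$. In each of them the coefficients of $y_{v,0},\dots,y_{v,n}$ are nonnegative with sum $1$, for every $v$.

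Fix a smooth nonincreasing function $\eta$ with $\eta=1$ on $(-\infty,-1]$ and $\eta=0$ on $[1,\infty)$. Put
\[f^\pm(\bz)=\prod_l\eta(Tl(\by)\mp1),\qquad\eta_i(z_i)=\eta\bigl(-1-\log(t_i\Nm z_i)\bigr).\]
Then
\begin{equation}\label{sandwich}
1_{\cH\le e^{-2/T}}\le f^-\le1_{\cH\le1}\le f^+\le1_{\cH\le e^{2/T}},
\end{equation}
and $\eta_i=1$ on $\Lambda_i\setminus\{0\}$. Let $\nu_i$ be $1/t_i$ times the counting measure on $\Lambda_i\setminus\{0\}$. The quotient $R(\ba,t)/(t_0\cdots t_n)$ lies between the two integrals $\int_{\mathcal F}f^\pm\prod_i\eta_i\,d\nu_0\cdots d\nu_n$.

Fix a sign, write $d\nu_i=dz_i+d\omega_i$, and expand. We get a sum of integrals $\mathcal J_I$ over the subsets $I\subseteq\{0,\dots,n\}$, where $\omega_i$ is used exactly for $i\in I$. The integrand and the measures are invariant under units. So we may replace $\mathcal F$ by any weight whose translates by $\Ok^*$ sum to $w_k$. We must show that $\mathcal J_\emptyset-V$ and all other $\mathcal J_I$ are $O(B^\eps/T)$.

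\smallskip\noindent\emph{The empty set.} Fix $z_i$ with $\Nm z_i=x\le e^2$. We claim that
\begin{equation}\label{fibre}
\Vol\{(z_j)_{j\ne i}:\cH(\bz)\le e^2\}\ll(1+|\log x|)^d.
\end{equation}
Multiplying $\bz$ by an element of $k_\infty$ of norm $1$, we may assume $\|z_i\|_v=x^{d_v/d}$ for all $v$. By \eqref{Jensen}, each $\max_j\|z_j\|_v$ then lies in one of $O(1+|\log x|)$ dyadic ranges, and each choice of ranges contributes a volume $O(1)$. This proves \eqref{fibre}. Using a fundamental domain that depends only on $z_i$, we see that the factor $\eta_i$ changes $\mathcal J_\emptyset$ by $\ll\int_0^{1/t_i}(1+|\log x|)^d\,dx\ll B^\eps/T$. Now \eqref{sandwich} gives $\mathcal J_\emptyset=V+O(B^\eps/T)$.

\smallskip\noindent\emph{The set $I=\{i\}$ in case (a).} Use the same fundamental domain, and integrate $f^\pm\prod_{j\ne i}\eta_j$ over the $z_j$ with $j\ne i$. By the invariance under elements of norm $1$, the result is a function $w(x)$ of $x=\Nm z_i$. It is nonincreasing and vanishes for $x>e^2$. By \eqref{fibre}, the product $\eta_iw$ has total variation $O(B^\eps)$.

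The unit orbits in $\Lambda_i\setminus\{0\}$ with $\Nm z\le x$ correspond to the ideals of norm at most $t_ix$ in one class. By Landau's theorem, the part $\Nm z_i\le x$ of the fundamental domain has $\omega_i$-measure $\ll t_i^{-1}(t_ix)^{1-\delta}\ll1/T$ for $x\le e^2$. Partial summation gives $\mathcal J_{\{i\}}\ll B^\eps/T$.

\smallskip\noindent\emph{The other sets.} Replace $\mathcal F$ by a weight $\varphi$ that is a fixed smooth, compactly supported function of the class of $(y_{v,0})_v$ modulo $\R(d_v)_v$. On the support of the integrand we have $\sum_v\max_iy_{v,i}\le2$ and $\sum_vy_{v,i}\ge-2-\log B$ for each $i$. Together with $\varphi$, these conditions force $y_{v,i}\ll\log B$ for all $v$ and $i$. Insert a partition of unity $\sum_{b\in\Z}\psi(y_{v,i}-b)=1$ in every variable. This leaves $O(B^\eps)$ pieces, each supported on a cube of bounded size whose centre $(b_{v,i})$ satisfies $\sum_vb_{v,i}\le O(1)$ for all $i$.

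On such a cube, for any fixed $A\ge0$, we have a representation
\[f^\pm\varphi\prod_i\eta_i=\int e^{i\boldsymbol\tau\cdot\by}\,d\pi(\boldsymbol\tau)\qquad\text{with}\qquad\int(1+|\boldsymbol\tau|/T)^A\,d|\pi|\ll B^\eps.\]
The last integral is submultiplicative under convolution, and there are $O(1)$ factors on the left, so it suffices to check this for each factor. It is clear for $\varphi$ and the $\eta_i$, whose derivatives in $\by$ are bounded. Each $l$ maps the cube into an interval of bounded length. Multiply $x\mapsto\eta(Tx\mp1)$ by a bump function equal to $1$ on that interval. For $j\ge1$ the $j$-th derivative of the product has $L^1$-norm $O(T^{j-1})$. So its Fourier transform is $\ll(1+|\tau|)^{-1}(1+|\tau|/T)^{-A-1}$, and the weighted integral is $O(\log2T)$.

For fixed $\boldsymbol\tau$ the integral over $\bz$ now factors. Each index $i\notin I$ contributes $O(1)$, and Lemma \ref{Hecke} applies to each $i\in I$. Taking $A=(n+1)(\gamma+1)$, we obtain
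\[\mathcal J_I\ll B^\eps(t_*^{\sigma-1}T^\gamma)^{|I|}.\]
In case (b) we have $t_*^{\sigma-1}T^\gamma=T^{-1}$. In case (a) we have $t_*^{\sigma-1}T^\gamma=T^{-1/2}$, and only $|I|\ge2$ remains. In both cases $\mathcal J_I\ll B^\eps/T$.
\end{proof}

We can now prove Proposition \ref{PB}. Let $\cP$ be the finite set of primes with $\lambda_\p>0$. By \eqref{xi}, the number $\xi(\ba(\bx))$ depends only on the $\cP$-part of $\ba(\bx)$. So inclusion--exclusion gives
\[G(B)=\sum_{\ba,\bb}\mu(\bb)\,R(\ba\bb,Be^{\xi(\ba)}),\]
where $\ba$ and $\bb$ run over the $\cP$-tuples. The numbers \eqref{ti} that belong to a term of this sum satisfy $t_i\le B$, again by \eqref{xi}, and $\prod_i(t_i/B)=W(\ba)/\N\bb$. By \eqref{gp}, the main terms from Lemma \ref{better} add up to $V\gf B^{n+1}$.

Put $\delta'=\delta-\eps$, where we may assume $0<\delta'<1$. Lemma \ref{better} also holds with $\delta'$ in place of $\delta$, since $R=0$ for $t_*<1$. As $t_*/B\ge\prod_i(t_i/B)$, the total error is
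\[\ll B^{n+1-\delta'+\eps}\sum_{\ba,\bb}|\mu(\bb)|\left(\frac{W(\ba)}{\N\bb}\right)^{1-\delta'}.\]
The sum is $O(1)$ by Lemma \ref{local}(iii). This proves Proposition \ref{PB}, and with it Theorem \ref{T2}.

\begin{thebibliography}{99}

\bibitem{An} T. Ange, \emph{Le th\'eor\`eme de Schanuel dans les fibr\'es ad\'eliques hermitiens}, Manuscripta Math. \textbf{144} (2014), 565--608.

\bibitem{Ba} P. T. Bateman, \emph{The distribution of values of the Euler function}, Acta Arith. \textbf{21} (1972), 329--345.

\bibitem{BT} V. V. Batyrev and Yu. Tschinkel, \emph{Manin's conjecture for toric varieties}, J. Algebraic Geom. \textbf{7} (1998), 15--53.

\bibitem{BDV} F. Broucke, G. Debruyne and J. Vindas, \emph{The optimal Malliavin-type remainder for Beurling generalized integers}, arXiv:2109.08509.

\bibitem{CEP} E. R. Canfield, P. Erd\H os and C. Pomerance, \emph{On a problem of Oppenheim concerning ``factorisatio numerorum''}, J. Number Theory \textbf{17} (1983), 1--28.

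\bibitem{Ev} J.-H. Evertse, \emph{On equations in $S$-units and the Thue--Mahler equation}, Invent. Math. \textbf{75} (1984), 561--584.

\bibitem{FW} C. Frei and M. Widmer, \emph{Schanuel's theorem for heights defined via extension fields}, arXiv:1208.4786.

\bibitem{Ku} J. Kubilius, \emph{Probabilistic methods in the theory of numbers}, Amer. Math. Soc., 1964.

\bibitem{La} E. Landau, \emph{Einf\"uhrung in die elementare und analytische Theorie der algebraischen Zahlen und der Ideale}, 2nd ed., Teubner, 1927.

\bibitem{Lao} H. Lao, \emph{On the distribution of integral ideals and Hecke Gr\"ossencharacters}, Chinese Ann. Math. Ser. B \textbf{31} (2010), 385--392.

\bibitem{LM} T. Loher and D. Masser, \emph{Uniformly counting points of bounded height}, Acta Arith. \textbf{113} (2004), 277--297.

\bibitem{MV} D. Masser and J. D. Vaaler, \emph{Counting algebraic numbers with large height II}, Trans. Amer. Math. Soc. \textbf{359} (2007), 427--445.

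\bibitem{Pe} E. Peyre, \emph{Hauteurs et mesures de Tamagawa sur les vari\'et\'es de Fano}, Duke Math. J. \textbf{79} (1995), 101--218.

\bibitem{Ra} H. Rademacher, \emph{On the Phragm\'en--Lindel\"of theorem and some applications}, Math. Z. \textbf{72} (1959), 192--204.

\bibitem{Sch} S. H. Schanuel, \emph{Heights in number fields}, Bull. Soc. Math. France \textbf{107} (1979), 433--449.

\bibitem{Schm} W. M. Schmidt, \emph{Diophantine approximations and Diophantine equations}, Lecture Notes in Math. 1467, Springer, 1991.

\bibitem{Shiu} P. Shiu, \emph{A Brun--Titchmarsh theorem for multiplicative functions}, J. Reine Angew. Math. \textbf{313} (1980), 161--170.

\bibitem{So} P. S\"ohne, \emph{On an upper bound for Hecke zeta-functions with Groessencharacters}, J. Number Theory \textbf{66} (1997), 225--250.

\end{thebibliography}

\end{document}
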